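\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\xp}{\xi_\Pi}

\begin{document}

\begin{center}
{\Large\bf A short proof of the scaling limit for branching}\\[1mm]
{\Large\bf random walk in Pareto environment}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Ortgiese and Roberts showed that a branching random walk on $\Z^d$ with i.i.d.\ Pareto branching rates converges, after rescaling, to a system of growing ``lilypads'' driven by a Poisson point process. We give a short, self-contained proof that does not pass through their discrete lilypad model. The environment is built directly from the Poisson process. A single supermartingale, weighted by the limiting profile, bounds the population from above at all sites and times. The matching lower bound comes from iterating one estimate on the descendants of a particle at a site of large potential.
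\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Place one particle at the origin of $\Z^d$, and attach to each site $x$ a random potential $\xi(x)$. Independently of the others, a particle at $x$ jumps to each neighbouring site at rate $1$ and splits in two at rate $\xi(x)$. We take the potential to be i.i.d.\ and Pareto distributed,
\[ \P(\xi(x)>v)=v^{-\alpha}\quad\text{for } v\ge1, \qquad\text{where }\alpha>d. \]

The model goes back to G\"artner and Molchanov~\cite{GM90}. Given $\xi$, the expected numbers of particles solve the parabolic Anderson model, whose Pareto case is treated in~\cite{HMS08,KLMS09}; see also the survey~\cite{K20}. The particles themselves behave differently from their expectation, which is inflated by very unlikely journeys to distant peaks of the potential.

Ortgiese and Roberts~\cite{OR18} found the scaling limit of the particle system, the \emph{Poisson lilypad model}. Together with one-point localisation~\cite{onepoint}, it allowed them to prove ageing for the most populated site. Their proof of the scaling limit, the only one we know of, has two stages. The first is the main result of the long article~\cite{OR16}, which approximates the particle system by a discrete lilypad model, a first passage problem on the lattice. The second, in~\cite{OR18}, passes from the discrete model to the Poisson one by means of two truncations, the convergence of point processes and the continuous mapping theorem.

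The purpose of this article is to replace both stages by one direct comparison between the particle system and its limit. No result of~\cite{OR16,onepoint,OR18} is used. Apart from textbook tools, we need only the distribution of a linear birth--death process.

\subsection{Definitions and notation}

We follow the notation of~\cite{OR18}. In particular $|\cdot|$ is the $L^1$-norm on $\R^d$. For large $T$ put
\[ q=\frac{d}{\alpha-d},\qquad a=\Big(\frac{T}{\log T}\Big)^{q},\qquad r=\Big(\frac{T}{\log T}\Big)^{q+1},\qquad \lambda=aT=r\log T, \]
and note that $a^\alpha=r^d$. Let $L_T=r^{-1}\Z^d$. For $z\in\R^d$, let $[z]$ be the point of $L_T$ whose cell $[z]+[0,1/r)^d$ contains $z$.

\medskip\noindent\textbf{The branching system}

\smallskip\noindent
Let $N(x,t)$ be the number of particles at $x\in\Z^d$ at time $t$, and write $N_T(z,t)=N(rz,tT)$ for $z\in L_T$. The rescaled hitting times and numbers of particles are
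\[ H_T(z)=\inf\{t\ge0: N_T(z,t)\ge1\},\qquad M_T(z,t)=\lambda^{-1}\log_+N_T(z,t). \]
Both are extended to $z\in\R^d$ by linear interpolation. All we use about this is that the value at $z$ is a convex combination of the values at the corners of its cell. The rescaled support is $S_T(t)=\{z\in\R^d:H_T(z)\le t\}$.

\medskip\noindent\textbf{The scaling limit: the Poisson lilypad model}

\smallskip\noindent
Let $\Pi$ be a Poisson point process on $\R^d\times(0,\infty)$ with intensity $dy\otimes\alpha v^{-\alpha-1}dv$. We write its atoms as $(y,\xp(y))$, $y\in\cP$, and call $\xp(y)$ the mark of $y$. A \emph{chain} for $z\in\R^d$ is a sequence $y_0,y_1,\ldots$ with $y_0=z$, $y_j\in\cP$ for $j\ge1$, and $y_j\to0$. Its \emph{cost} is
\[ \sum_{j\ge1}q\,\frac{|y_j-y_{j-1}|}{\xp(y_j)}. \]
Let $h(z)$ be the infimum of the costs of all chains for $z$, and set
\[ m(z,t)=\sup_{y\in\cP}\big\{\xp(y)(t-h(y))-q|z-y|\big\}\vee0,\qquad s(t)=\{z\in\R^d:h(z)\le t\}. \]

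\medskip\noindent\textbf{Topologies}

\smallskip\noindent
The space $\cC^{(\times3)}$ consists of triples $(H,M,S)$ of continuous maps. Here $H:\R^d\to[0,\infty)$, the function $M:\R^d\times[0,\infty)\to[0,\infty)$ vanishes at spatial infinity, and $S$ maps $[0,\infty)$ to the non-empty compact subsets of $\R^d$ with the Hausdorff distance $d_H$. The distance $d^{(\times3)}$ between $(H,M,S)$ and $(H',M',S')$ is
\[ \sum_{n\ge1}2^{-n}\Big(1\wedge\sup_{[-n,n]^d}|H-H'|\;+\;1\wedge\sup_{\R^d\times[0,n]}|M-M'|\;+\;1\wedge\sup_{[0,n]}d_H(S,S')\Big). \]
Strictly speaking, $M_T$ has jumps in time. The formula for $d^{(\times3)}$ does not need continuity, and convergence is understood with respect to this metric. Since our estimates are uniform in time, one may equally well interpolate $M_T$ in time along any mesh that tends to zero.

\subsection{Main results}

We prove the main theorem of~\cite{OR18}.

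\begin{thm}[Ortgiese and Roberts]\label{thm:weak}
As $T\to\infty$, we have $(H_T,M_T,S_T)\Rightarrow(h,m,s)$ in $\cC^{(\times3)}$.
\end{thm}

In Section~\ref{ssn:coupling} we construct, for each $T$, an i.i.d.\ Pareto potential as a function of $\Pi$. Let $P^\Pi$ denote the law, given $\Pi$, of the branching random walk in this potential.

\begin{thm}\label{thm:quenched}
For almost every $\Pi$ and every $\eps>0$,
\[ P^\Pi\Big(d^{(\times3)}\big((H_T,M_T,S_T),(h,m,s)\big)>\eps\Big)\to0\quad\text{as }T\to\infty. \]
\end{thm}

Averaging over $\Pi$ gives convergence in probability, and hence Theorem~\ref{thm:weak}.

The main new step is the upper bound. The function $m$ is convex in time, so once a point $y\in\cP$ has been hit, $m(y,\cdot)$ grows at rate at least $\xp(y)$. It is also $q$-Lipschitz in space. If a particle at $z$ is given weight $e^{-\lambda m(z,t)}$, the first property pays for its branching and the second for its jumps. After a small perturbation of $m$, and up to a negligible discount factor, the total weight is a supermartingale for as long as it stays exponentially small. It also starts exponentially small, so it is likely to remain so. A particle outside the lilypads would have weight $1$, and therefore none gets there. This argument controls all routes through the environment at once.

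The remaining ingredients have earlier sources. The lower bound uses the strategy of~\cite{OR16}, in which particles breed at a good site and then run to their target, together with the birth--death comparison and the single-path estimate behind Lemmas~2.2 and~2.3 there. Conditions (A1) and (A2) below, the dyadic chain near the origin and the argument for the continuity of $s$ are adapted from~\cite[Section~2]{OR18}. The coupling is of a kind that is standard in the strong approximation of maxima; see~\cite{FS03}. Sums of exponential weights over particles are classical~\cite{B77}, as is the use of exponential profiles to control reaction--diffusion fronts~\cite{ES89}. For logarithmic limits with empty regions in a different branching model, see~\cite{CMMT26}.

\subsection{The coupled environment}\label{ssn:coupling}

For $z\in L_T$ define
\[ F_z=a\max\{\xp(y):y\in\cP,\ [y]=z\},\qquad \xi(rz)=\big(1-\exp(-F_z^{-\alpha})\big)^{-1/\alpha}. \]
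The $F_z$ are independent, and $\P(F_z\le v)=\exp(-r^{-d}a^\alpha v^{-\alpha})=\exp(-v^{-\alpha})$. Thus $\exp(-F_z^{-\alpha})$ is uniform on $(0,1)$, and $\xi$ is an i.i.d.\ Pareto potential for every $T$. The inequalities $u/(1+u)\le1-e^{-u}\le u$ give $F_z^\alpha\le\xi(rz)^\alpha\le F_z^\alpha+1$. Since $\alpha>1$, it follows that
\begin{equation}\label{eq:coupling}
F_z\le\xi(rz)\le F_z+1\qquad\text{for all }z\in L_T.
\end{equation}

\subsection{Background on birth--death processes}

Let $G_t$ be the size at time $t$ of a population started from one individual, in which each individual gives birth at rate $b$ and dies at rate $b'\in[0,b)$. By~\cite{K48}, $G_t$ has mean $e^{(b-b')t}$, equals zero with probability at most $b'/b$, and is geometric on $\{1,2,\ldots\}$ when conditioned to be positive. This geometric law has mean at least $e^{(b-b')t}$, so it gives mass at most $e^{-(b-b')t}$ to each value. Therefore
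\begin{equation}\label{eq:bd}
\P(G_t<K)\le b'/b+Ke^{-(b-b')t}\qquad\text{for all }K>0.
\end{equation}

\section{Proof of the scaling limit}

Let $\bar\xi(R)=\max\{\xp(y):y\in\cP,\ |y|\le R\}$ and $\gamma=q/(q+\frac12)$. Since $d/\alpha=q/(q+1)$, we have $d/\alpha<\gamma<1$. Almost surely $\Pi$ has the following properties.
\begin{enumerate}
\item[(A0)] The set $\cP$ is dense. For each $\eps>0$, a bounded set contains only finitely many of its points with mark above $\eps$.
\item[(A1)] $\bar\xi(R)/R\to0$ as $R\to\infty$.
\item[(A2)] For all large $k$ there is $Z_k\in\cP$ with $|Z_k|\le2^{-k}$ and $\xp(Z_k)\ge2^{-\gamma k}$.
\end{enumerate}
Indeed, (A0) is immediate from the intensity. Also $\P(\bar\xi(R)\le R^\gamma)=\exp(-\omega R^{d-\alpha\gamma})$, where $\omega$ is the volume of the unit ball. The Borel--Cantelli lemma along $R=2^k$ and $R=2^{-k}$ then gives (A1) and (A2).

From now on we fix such a realisation of $\Pi$, so that $h$, $m$, $s$ and the potential are deterministic. Constants may depend on $\Pi$, and \emph{with high probability} means with $P^\Pi$-probability tending to $1$ as $T\to\infty$. Sites and times are rescaled unless we say otherwise. Theorem~\ref{thm:quenched} will follow from two bounds.

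\begin{prop}\label{prop:upper}
For any $\eps,t_0>0$, with high probability
\[ N_T(z,t)<e^{\lambda m(z,t+\eps)}\qquad\text{for all }z\in L_T,\ t\le t_0. \]
\end{prop}

\begin{prop}\label{prop:lower}
For any $\eps,t_0>0$, with high probability
\[ M_T(z,t)\ge m(z,t)-\eps\qquad\text{for all }z\in L_T,\ t\le t_0. \]
\end{prop}

Section~\ref{ssn:limit} records some elementary properties of the limit. We prove the two propositions in Sections~\ref{ssn:upper} and~\ref{ssn:lower}, and deduce the theorem in Section~\ref{ssn:final}.

\subsection{Properties of the Poisson lilypad model}\label{ssn:limit}

By (A2), if $k$ is large and $|z|\le2^{-k}$, then
\begin{equation}\label{eq:dyadic}
\text{the chain }z,Z_k,Z_{k+1},\ldots\text{ costs at most }\sum_{j\ge k}3q\,2^{-(1-\gamma)j},
\end{equation}
and this bound tends to $0$ as $k\to\infty$.

\begin{lem}\label{le:limit}
The following hold.
\begin{enumerate}
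\item[(i)] The function $h$ is finite and continuous, vanishes exactly at $0$, and tends to $\infty$ as $|z|\to\infty$.
\item[(ii)] $m(z,t)>0$ if and only if $t>h(z)$.
\item[(iii)] The function $m$ is $q$-Lipschitz in $z$, and convex and non-decreasing in $t$. For each $t_0$, it is Lipschitz with bounded support on $\R^d\times[0,t_0]$, and $s$ is Lipschitz on $[0,t_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:dyadic}, $h(0)=0$ and $h$ is continuous at $0$. Splitting off the first step of a chain gives
\[ h(z)=\inf_{y\in\cP}\big\{h(y)+q|z-y|/\xp(y)\big\}, \]
which shows that $h$ is finite and proves (ii).

Let $z\neq0$. A chain for $z$ with $\max_{j\ge0}|y_j|=R$ has length at least $R$, so it costs at least $qR/\bar\xi(R)$. Hence $h(z)\ge\inf_{R\ge|z|}qR/\bar\xi(R)$, which by (A1) is positive and tends to $\infty$ with $|z|$. Next, by (A0) some point $y_j$, $j\ge1$, has the largest mark in the chain, and deleting $y_1,\ldots,y_{j-1}$ does not increase the cost. So we may restrict to chains in which $y_1$ has the largest mark. Such a chain costs at least $q|z|/\xp(y_1)$, and replacing $z$ by $z'$ adds at most $q|z-z'|/\xp(y_1)$. Therefore
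\[ h(z')\le h(z)\big(1+|z-z'|/|z|\big). \]
Together with the same bound with $z$ and $z'$ exchanged, this gives continuity away from $0$ and completes (i).

By (i), $V=\sup\{\xp(y):h(y)\le t_0+1\}$ is finite. For $t\le t_0$, only points $y$ in the bounded set $s(t_0)$ contribute to $m(z,t)$. Each contributes a function that is $q$-Lipschitz in $z$ and affine in $t$, with slope in $(0,V]$. The claims about $m$ follow. Finally, let $t<t'\le t_0$ and $z\in s(t')\setminus s(t)$, and take a chain for $z$ of cost $c\le t_0+1$. Travel from $0$ to $z$ along its segments, crossing $[y_j,y_{j-1}]$ at speed $\xp(y_j)/q\le V/q$. The journey takes time $c$. The point reached at time $t$ belongs to $s(t)$ and lies within $V(c-t)/q$ of $z$. Letting $c$ approach $h(z)$ gives $d_H(s(t),s(t'))\le V(t'-t)/q$.
\end{proof}

\subsection{The upper bound}\label{ssn:upper}

We first turn convexity into a bound on the growth rate of $m$. Here $\partial_t$ denotes the right derivative.

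\begin{lem}\label{le:slope}
Let $y\in\cP$, $z\in\R^d$ and $\rho\ge q|z-y|$. If $m(z,t)>\rho$, then
\[ \partial_tm(z,t)\ge\xp(y)\,\frac{m(z,t)-\rho}{m(z,t)+\rho}. \]
\end{lem}

\begin{proof}
By Lemma~\ref{le:limit}, $m(z,h(y))\le m(y,h(y))+\rho=\rho$. Thus $t>h(y)$, and convexity gives $\partial_tm(z,t)\ge(m(z,t)-\rho)/(t-h(y))$. The definition of $m$ gives $t-h(y)\le(m(z,t)+\rho)/\xp(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Choose $\eta\in(0,\frac12)$ with $\eta(1+2t_0)\le\eps$, and put
\[ \phi(z,t)=(1-\eta)\,m\big(z,\eta+(1+2\eta)t\big). \]
Then $\phi(z,t)\le m(z,t+\eps)$ for $t\le t_0$. Moreover $c:=\phi(0,0)/2$ is positive, by Lemma~\ref{le:limit}(ii) and $h(0)=0$. Define
\[ W(t)=\sum_{z\in L_T}N_T(z,t)\,e^{-\lambda\phi(z,t)},\qquad \tau=\inf\{t\ge0:W(t)\ge e^{-c\lambda}\}. \]
Before time $\tau$ every term of the sum is less than $1$, so it suffices to show that $P^\Pi(\tau\le t_0)\to0$.

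At times $t<\tau\wedge t_0$, every occupied site $z$ satisfies $\phi(z,t)>c$. In particular the particles remain in a fixed finite set, and there is no explosion. A particle at $z$ contributes to the drift of $W$ its own weight $e^{-\lambda\phi(z,t)}$ multiplied by
\begin{equation}\label{eq:drift}
T\xi(rz)-\lambda\,\partial_t\phi(z,t)+T\sum_{z'\sim z}\big(e^{\lambda(\phi(z,t)-\phi(z',t))}-1\big),
\end{equation}
where the sum is over the $2d$ neighbours of $z$ in $L_T$. Apply Lemma~\ref{le:slope}, with $\rho=qd/r$, to the point $y$ of largest mark in the cell of $z$. As $(1-\eta)(1+2\eta)>1$, for large $T$ we get, whenever $\phi(z,t)>c$,
\[ \partial_t\phi(z,t)\ge(1-\eta)(1+2\eta)\,\frac{c-\rho}{c+\rho}\,\xp(y)\ge\xp(y)=F_z/a. \]
By~\eqref{eq:coupling}, the first two terms of~\eqref{eq:drift} therefore add up to at most $T$. Since $\phi$ is $(1-\eta)q$-Lipschitz in space and $\lambda/r=\log T$, each exponential in~\eqref{eq:drift} is at most $T^{(1-\eta)q}$. Altogether,~\eqref{eq:drift} is at most
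\[ \kappa:=2d\,T^{1+(1-\eta)q}=o(\lambda). \]
By Dynkin's formula, $e^{-\kappa(t\wedge\tau)}W(t\wedge\tau)$, $t\le t_0$, is a non-negative local supermartingale, and hence a supermartingale. It starts from $e^{-2c\lambda}$, and on $\{\tau\le t_0\}$ its final value is at least $e^{-\kappa t_0-c\lambda}$. Thus
\[ P^\Pi(\tau\le t_0)\le e^{\kappa t_0-c\lambda}\to0.\qedhere \]
\end{proof}

\subsection{The lower bound}\label{ssn:lower}

Fix $\beta$ with $1<\beta<\min\{2,1+q\}$, and let $\delta=(\log T)^{-\beta}$. The first lemma says that one particle at a good site produces the lilypad of that site. Its errors are small enough for it to be used $O(\log T)$ times in succession, which leads to the second lemma.

\begin{lem}\label{le:pad}
Fix $R,t_0>0$. For all large $T$, the following holds for every $t\in[0,t_0]$ and every $y\in\cP$ with $|y|\le R$ and $a\xp(y)\ge\log^2T$. If the system starts from one particle at $[y]$, then with probability at least $1-\delta$,
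\[ N_T([z],u)\ge\exp\big(\lambda(\xp(y)t-q|z-y|)\big) \]
for all $u\in[t+2\delta,t_0+1]$ and all $z\in\R^d$ with $q|z-y|\le\xp(y)t$.
\end{lem}

\begin{lem}\label{le:hit}
For any $y\in\cP$ and $\eps>0$, with high probability $H_T([y])\le h(y)+\eps$.
\end{lem}

Before proving the lemmas, we show that they imply the lower bound.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We must show that with high probability, for all $y\in\cP$,
\begin{equation}\label{eq:goal}
M_T(z,u)\ge\xp(y)(u-h(y))-q|z-y|-\eps\qquad\text{for all }z\in L_T,\ u\le t_0.
\end{equation}
This is trivial unless $h(y)\le t_0$ and $\xp(y)>\eps/t_0$. By (A0) and Lemma~\ref{le:limit}(i) there are finitely many such $y$, so we may fix one of them.

Let $\eta=\eps/(3\xp(y))$. By the two lemmas and the strong Markov property, with high probability $H_T([y])\le h(y)+\eta$, and the descendants of the first particle to reach $[y]$ satisfy the conclusion of Lemma~\ref{le:pad} for every $t\in\eta\Z\cap[0,t_0]$. Suppose that this happens and that the right-hand side of~\eqref{eq:goal} is positive. Then $u-h(y)>3\eta$, so one of these values of $t$ satisfies
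\[ u-h(y)-3\eta\le t\le u-h(y)-2\eta. \]
By the first inequality, $\xp(y)t-q|z-y|$ is at least the right-hand side of~\eqref{eq:goal}. By the second, the elapsed time $u-H_T([y])$ lies in $[t+\eta,t_0]$. Since $2\delta\le\eta$ for large $T$, we obtain~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:pad}]
Let $C=2d(t_0+1)$ and $K=\lceil\exp(\lambda\xp(y)t+(C+1)T)\rceil$. In unscaled time, the particles whose ancestral line has never jumped form a birth--death process. Its death rate is $2d$, and by~\eqref{eq:coupling} its birth rate $b$ satisfies $b\ge a\xp(y)\ge\log^2T$. Hence
\[ (b-2d)(t+\delta)T\ge\lambda\xp(y)t+\delta T\log^2T-CT. \]
By~\eqref{eq:bd}, the probability of having fewer than $K$ particles at $[y]$ at time $t+\delta$ is at most
\[ \frac{2d}{\log^2T}+2\exp\big((2C+1)T-\delta T\log^2T\big), \]
which is less than $\delta/2$ for large $T$ because $\beta<2$.

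On the complementary event, choose $K$ of these particles and follow one line of descent from each. This gives $K$ independent random walks. For $z$ as in the statement, fix a shortest lattice path from $[y]$ to $[z]$, depending on $z$ only through $[z]$. It has $n\le r|z-y|+d$ steps. As $|z-y|\le\bar\xi(R)t_0/q$, we have $n=O(r)$ uniformly, so $n\le\delta T^{q+1}$ for large $T$ because $\beta<1+q$. The probability that a given walk follows this path during $[t+\delta,t+2\delta]$, and then rests until time $t_0+1$, is at least
\[ e^{-CT}\,\frac{(\delta T)^n}{n!}\ge e^{-CT}\,T^{-qn}\ge e^{-CT}\,T^{-qd}\,e^{-\lambda q|z-y|}. \]
The number of walks that do so is binomial, with mean
\[ \mu\ge e^{T}T^{-qd}\exp\big(\lambda(\xp(y)t-q|z-y|)\big)\ge e^{T}T^{-qd}. \]
By Chebyshev's inequality, this number is at least $\mu/2$ except with probability at most $4/\mu\le4T^{qd}e^{-T}$. For large $T$, $\mu/2$ exceeds the required bound, and the sum of the exceptional probabilities over the $O(r^d)$ possible sites $[z]$ is less than $\delta/2$.
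\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:hit}]
Choose $k$ so large that the bound in~\eqref{eq:dyadic} is below $\eps/4$. Take a chain for $y$ of cost less than $h(y)+\eps/4$, stop it at a point within $2^{-k}$ of the origin, and continue it with $Z_k,Z_{k+1},\ldots$. The resulting chain $y_0,y_1,\ldots$ costs less than $h(y)+\eps/2$ and does not depend on $T$.

Let $\ell$ be the least integer with $2^{-\ell}r\le T^{2/3}$. For large $T$ we have $\ell\ge k$, and $Z_\ell$ appears in the chain as $y_n$ with $n=O(\log T)$. For $k\le j\le\ell$, since $q=\gamma(q+\frac12)$,
\[ a\xp(Z_j)\ge a\Big(\frac{T^{2/3}}{2r}\Big)^{\gamma}=T^{\gamma/6+o(1)}. \]
Only a fixed finite set of points precedes $Z_k$ in the chain. So for large $T$, Lemma~\ref{le:pad} applies to each of $y_1,\ldots,y_n$, with $R=\max_j|y_j|$ and $t_0=h(y)+\eps$. Use it for the descendants of the first particle to reach $[y_j]$, with $z=y_{j-1}$ and $t=q|y_j-y_{j-1}|/\xp(y_j)$. By the strong Markov property and a union bound, with probability at least $1-n\delta$,
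\[ H_T([y])\le H_T([Z_\ell])+h(y)+\eps/2+2n\delta. \]
As $\beta>1$, we have $n\delta\to0$. It remains to show that $H_T([Z_\ell])\to0$ in probability.

For this we use unscaled space and time. The target $x=r[Z_\ell]$ satisfies $|x|\le2T^{2/3}$. Since $\xi\ge1$, thinning the births leaves a branching random walk with constant branching rate $1$. By~\eqref{eq:bd}, with high probability it has at least $2\exp(T^{3/4}/2)$ particles at time $T^{3/4}$. Given its genealogy, each of their positions is that of a simple random walk at time $T^{3/4}$, so the expected proportion further than $T^{2/3}$ from the origin tends to $0$. By Markov's inequality, with high probability at least $\exp(T^{3/4}/2)$ particles are within $3T^{2/3}$ of $x$. Follow one line of descent from each. These lines move independently, and each is at $x$ one unit of time later with probability at least
\[ e^{-2d}/\lceil3T^{2/3}\rceil!=\exp(-o(T^{3/4})). \]
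Hence with high probability $x$ is hit by time $T^{3/4}+1=o(T)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:weak} and~\ref{thm:quenched}}\label{ssn:final}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Fix $\eps,t_0>0$. We treat the three components in turn.

\emph{Numbers of particles.} By Propositions~\ref{prop:upper} and~\ref{prop:lower}, with high probability
\[ m(z,t)-\eps\le M_T(z,t)\le m(z,t+\eps)\qquad\text{for all }z\in L_T,\ t\le t_0. \]
Since $\eps$ is arbitrary and $m$ is Lipschitz on $\R^d\times[0,t_0+1]$, it follows after interpolation that $\sup_{\R^d\times[0,t_0]}|M_T-m|\to0$ in probability.

\emph{Hitting times.} On the event in Proposition~\ref{prop:upper}, a site $z$ that is occupied at a time $t\le t_0$ has $m(z,t+\eps)>0$, which means that $t>h(z)-\eps$. Thus $H_T\ge(h\wedge t_0)-\eps$ on $L_T$.

Conversely, let $D$ be a compact neighbourhood of $s(t_0)$. By Lemma~\ref{le:limit}, the function $z\mapsto m(z,h(z)+\eps)$ is continuous and positive, so it exceeds some $\eps'>0$ throughout $D$. Apply Proposition~\ref{prop:lower} with error $\eps'$ and time horizon $\max_Dh+\eps$. With high probability, every $z\in D\cap L_T$ has $M_T(z,h(z)+\eps)>0$, and hence $H_T(z)\le h(z)+\eps$.

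Now $h\wedge t_0$ is uniformly continuous on $\R^d$, and $h$ is uniformly continuous on $D$. So after interpolation, with high probability,
\begin{equation}\label{eq:H}
H_T\ge(h\wedge t_0)-2\eps\ \text{ on }\R^d,\qquad H_T\le h+2\eps\ \text{ on }s(t_0).
\end{equation}
In particular $|H_T-h|\le2\eps$ on $s(t_0)$, which contains any given compact set once $t_0$ is large.

\emph{Supports.} We have $s(0)=\{0\}\subseteq S_T(t)$ for all $t$. Therefore~\eqref{eq:H} implies
\[ s\big((t-2\eps)\vee0\big)\subseteq S_T(t)\subseteq s(t+2\eps)\qquad\text{for all }t<t_0-2\eps. \]
Since $s$ is Lipschitz on $[0,t_0]$ and $\eps$ is arbitrary, $\sup_{t\le t_0/2}d_H(S_T(t),s(t))\to0$ in probability.

As $t_0$ is arbitrary, every term of the series defining $d^{(\times3)}$ tends to $0$ in $P^\Pi$-probability. The $n$th term is at most $3\cdot2^{-n}$, so the sum does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
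By Lemma~\ref{le:limit}, $(h,m,s)\in\cC^{(\times3)}$ almost surely. By Section~\ref{ssn:coupling}, averaging $P^\Pi$ over $\Pi$ gives $(H_T,M_T,S_T)$ its original law for every $T$. Theorem~\ref{thm:quenched} and bounded convergence show that, under this coupling, its distance from $(h,m,s)$ tends to $0$ in probability. This implies weak convergence.
\end{proof}

\end{document}
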